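\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\ov}{\overline}
\newcommand{\up}[1]{^{(#1)}}
\newcommand{\Frob}{\mathrm{Frob}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Char}{char}
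\DeclareMathOperator{\Res}{Res}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}

\begin{document}

\title[A short proof of Xu's stratification theorem]
{A short proof of Xu's stratification theorem for multiplicative character sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Junyan Xu's stratification theorem for $n$-dimensional
sums of products of multiplicative characters evaluated at independently
translated rational functions. The hypotheses, the codimensions and the
uniformity are those of the original. Xu's proof alternates between moments and
stratifications, and reaches the codimensions as the limit of an iteration. We
bound the moments directly, by a one-line induction based on Weil's bound in one
variable, so that the theory of weights is needed only once.
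\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the family of complete sums
\[
S(\bfx)=\sum_{m\in\kappa^n}\prod_{i=1}^r\chi_i(F_i(m+x\up i)),
\qquad \bfx=(x\up1,\dots,x\up r)\in\kappa^{nr},
\]
attached to multiplicative characters $\chi_1,\dots,\chi_r$ of a finite field
$\kappa$ and rational functions $F_1,\dots,F_r$ in $n$ variables over $\kappa$.

Products of several polynomials typically define singular hypersurfaces, so the
estimates of Katz \cite{Katz} and Rojas-Le\'on \cite{RL} do not in general give
square root cancellation for these sums. Xu \cite{Xu} proved a stratification
theorem for them in the style of Fouvry and Katz \cite{FK}: the parameters at
which the sum is large lie on subvarieties of bounded degree and large
codimension. This theorem underlies the Burgess bounds of Pierce and Xu
\cite{PX}, and the estimates of Fouvry, Shparlinski and Xi \cite{FSX} for the
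M\"obius function over function fields. For a survey of stratification
theorems, see \cite{BKW}. Our purpose is to prove Xu's theorem more simply.

\medskip
{\bf Notation and conventions.}
Let $n,r\ge1$. Each rational function $F$ comes with a presentation $G/H$ as a
quotient of polynomials. We put $\deg F=\max\{\deg G,\deg H\}$, and
$\chi(F(x))=0$ when $G(x)H(x)=0$. The function $F$ is \emph{$d$th-power-free}
if the multiplicities of its irreducible factors have absolute value less than
$d$. We call a pair $(\chi,F)$ over $\kappa$ \emph{admissible} if $F$ is
$(\ord\chi)$th-power-free and the group
\[
T_F=\{v\in\ov\kappa^n: F(x+v)\equiv F(x)\}
\]
is finite. In that case $F$ is nonconstant, and hence $\ord\chi\ge2$.

Varieties are integral, but need not be geometrically connected. The
\emph{total degree} of a reduced subscheme of $\A^N_\kappa$ is the sum of the
degrees of the projective closures of its irreducible components. The empty set
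has infinite codimension.

The letter $k$ runs over the finite extensions of $\kappa$ in $\ov\kappa$, and
$q=\#k$. The character $\chi_k=\chi\circ\mathrm{N}_{k/\kappa}$ has the same
order as $\chi$. We write $\E$ for an average over a finite set. Constants
implied by $\ll$ and $O$ are independent of $k$ and of points with coordinates
in $k$; unless we say otherwise, they may depend on all other data.

Finally, put $\theta_n=\ceil{nr/2}$. If $n\ge2$, write
$\floor{(r-1)/2}=(n-1)a+b$ with integers $a\ge0$ and $0\le b<n-1$, and put
\[
\theta_j=ja+\max\{0,\,b+j-(n-1)\}\qquad(1\le j\le n-1).
\]

\begin{theorem}[{Xu \cite[Theorem 1.1]{Xu}}]\label{main}
Given positive integers $n,r,d,D$, there are integers $C,C'$ and a finite set of
primes $\cS$ with the following property. Let $\kappa$ be a finite field with
$\Char\kappa\notin\cS$, and let $(\chi_i,F_i)$, $1\le i\le r$, be admissible
pairs over $\kappa$ with $\ord\chi_i\mid d$ and $\deg F_i\le D$. Then there are
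reduced closed subschemes
$\A^{nr}_\kappa=X_0\supset X_1\supset\dots\supset X_n$ of total degree at most
$C'$ such that, for $1\le j\le n$, we have $\codim X_j\ge\theta_j$ and
\[
\abs{S(\bfx)}\le C(\#\kappa)^{(n+j-1)/2}
\qquad\text{for all }\bfx\in\kappa^{nr}\setminus X_j(\kappa).
\]
\end{theorem}

One can even take $\cS=\varnothing$; see Remark \ref{no primes}.

\subsection*{Outline of the proof}
The proof rests on three propositions. The first two concern the moments of
auxiliary sums, and involve no sheaves. For $z\in\C$, let $z^{[\nu]}$ be $z$ if
$\nu$ is even and $\bar z$ if $\nu$ is odd. For a function $f\colon k^n\to\C$,
integers $s\ge1$ and $t\ge0$, and $\bfm=(m\up1,\dots,m\up{2s})\in(k^n)^{2s}$,
put
\[
\tau_f(\bfm)=\E_{x\in k^n}\prod_{\nu=1}^{2s}f(x+m\up\nu)^{[\nu]},
\qquad
\mu_f(s,t)=\E_{\bfm\in(k^n)^{2s}}\abs{\tau_f(\bfm)}^t,
\]
with $\mu_f(s,0)=1$. The first proposition comes from interchanging two
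averages.

\begin{proposition}\label{swap}
For all functions $f,f_1,\dots,f_r\colon k^n\to\C$ and integers $s,t\ge1$,
\begin{enumerate}[label={(\alph*)}]
\item $\displaystyle\E_{\bfx\in k^{nr}}
\abs[\Big]{\E_{m\in k^n}\prod_{i=1}^rf_i(m+x\up i)}^{2s}
\le\max_i\mu_{f_i}(s,r)$;
\item $\mu_f(s,2t)=\mu_f(t,2s)$.
\end{enumerate}
\end{proposition}

The second expresses the fact that Weil's bound saves a factor $q^{1/2}$ in
$\tau_f(\bfm)$ for all but a proportion $O(q^{-ns})$ of the tuples $\bfm$.

\begin{proposition}\label{step}
Let $(\chi,F)$ be admissible and $f=\chi_k\circ F$. For integers $s\ge1$ and
$t,h\ge0$,
\[
\mu_f(s,t+h)\ll q^{-ns}+q^{-h/2}\mu_f(s,t).
\]
\end{proposition}

The point is to keep the factor $\mu_f(s,t)$ on the right instead of estimating
it pointwise. For such $f$, the two propositions give
\begin{equation}\label{key}
\mu_f(s+1,2s)=\mu_f(s,2s+2)\ll q^{-ns}+q^{-2}\mu_f(s,2s-2),
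\end{equation}
and induction on $s$ then bounds the moments of $S$ (\S\ref{sec moments}). The
third proposition converts moment bounds into codimension bounds.

\begin{proposition}\label{strata}
Given integers $n,N,\Delta\ge1$ and $d\ge2$, there are integers $C,C'$ and a
finite set of primes $\cS$ with the following property. Suppose that
$\Char\kappa\notin\cS$, that $\chi$ is a character of $\kappa^\times$ of order
$d$, and that $\Phi$ is a polynomial over $\kappa$ of degree at most $\Delta$ in
$n+N$ variables. Put
\[
S_k(\bfx)=\sum_{m\in k^n}\chi_k(\Phi(m,\bfx)),\qquad
M_k(s)=\E_{\bfx\in k^N}\abs{q^{-n}S_k(\bfx)}^{2s}.
\]
Then there are reduced closed subschemes
$\A^N_\kappa=X_0\supset\dots\supset X_n$ of total degree at most $C'$ such
that, for $1\le j\le n$:
\begin{enumerate}[label={(\alph*)}]
\item $\abs{S_k(\bfx)}\le Cq^{(n+j-1)/2}$ for all $k$ and all
$\bfx\in k^N\setminus X_j(k)$;
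\item if $M_k(s)\ll q^{-\gamma}$ for an integer $s\ge1$ and a real number
$\gamma$, then
\[
\codim X_j\ge\gamma-(n-j)s.
\]
\end{enumerate}
\end{proposition}

The implied constant in (b) has no effect on $C$, $C'$ or $\cS$, so our moment
bounds need not be uniform in $\kappa$ or in the $F_i$.

Proposition \ref{strata} is proved in \S\ref{sec strata}, Proposition
\ref{swap} in \S\ref{sec swap}, and Proposition \ref{step} in
\S\ref{sec count}. We quote only Weil's bound in one variable and the general
facts (A)--(D) of \S\ref{sec strata}. No result of \cite{Xu} is assumed.

\subsection*{Comparison with earlier work}
The strategy of deducing a stratification from moments over all extensions of
$\kappa$ is Xu's, and he credits Michael Larsen with the idea of amplifying
Weil's bound in this way. Also taken from \cite{Xu} are the interchange of
averages (which goes back to Davenport and Erd\H{o}s \cite{DE}), the universal
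family in \S\ref{sec strata}, and the graphs in \S\ref{sec count}. The
statements of Proposition \ref{strata} and of the three lemmas in
\S\ref{sec lemmas} are essentially contained there. Fouvry, Kowalski, Michel
and Sawin \cite[Theorem 2.4]{FKMS} have given a much more general form of
Proposition \ref{strata}. Their proof combines \cite[Theorem 3.5]{Xu} with
quantitative sheaf theory \cite{QST}, and the moment bound is a hypothesis of
their statement.

Our main simplification is \eqref{key}. In \cite[\S\S2.2--2.3]{Xu}, every
improvement of the moments passes through a stratification of the auxiliary
sums, and therefore through Deligne's theorem. This leads to a max--min
recursion for the codimensions, whose limit has to be determined. The
inequality \eqref{key} reaches the limiting exponents with no auxiliary
stratifications, no weights and no such recursion.

Two supporting arguments are also shorter. A filtration by subgroups in Lemma
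\ref{count} replaces the theory of mutually transverse subspaces and the
coordinate count of \cite[\S\S3.5--3.6]{Xu}. In Lemma \ref{lower} we average
over the degree $[k:\kappa]$, a device familiar from equidistribution theory
(see \cite{FFK}). This removes the reduction to geometrically connected
varieties, the semisimplicity argument and the lemma on power sums used in
\cite[\S\S3.2--3.3]{Xu}.

\section{Proof of the Main Theorem}

We first construct the strata, then bound the moments, and finally combine the
two. The supporting lemmas are postponed to \S\ref{sec lemmas}.

\subsection{Construction of the strata}\label{sec strata}

Fix a prime $\ell$ and an isomorphism $\ov\Q_\ell\cong\C$. Sheaves are
constructible $\ov\Q_\ell$-sheaves on separated schemes of finite type over
$\Z[1/\ell]$. Over $\kappa$, the trace function $t_{\cF}$ of a sheaf $\cF$ sends
a $k$-point to the trace of the geometric Frobenius of $k$ on the stalk. If
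$\cF$ is pure of weight $w$, the eigenvalues of this Frobenius have absolute
value $q^{w/2}$. A mixed sheaf is an iterated extension of pure sheaves of
integer weights. We use the following standard results.

\begin{enumerate}[label={(\Alph*)}]
\item \emph{Constructibility and the trace formula}
\cite[Arcata and Rapport]{SGA}. A sheaf on an integral scheme is lisse on a
dense open subset. For a morphism $\pi\colon U\to X$ and a sheaf $\cL$ on $U$,
the $R^i\pi_!\cL$ are constructible, vanish for large $i$, and commute with base
change. Over $\kappa$, the sum of $t_{\cL}$ over the $k$-points of the fiber at
$x\in X(k)$ is $\sum_i(-1)^it_{R^i\pi_!\cL}(x)$.
\item \emph{Weights} \cite[3.3.1 and 3.4.1(ii)]{WeilII}. Over $\kappa$, if $\cL$
is pure of weight $0$, then $R^i\pi_!\cL$ is mixed of weights at most $i$. The
irreducible constituents of a lisse mixed sheaf on a smooth variety are pure of
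integer weights.
\item \emph{Poincar\'e duality} \cite[VI.11]{Milne}. If $\cF$ is lisse on a
smooth variety $Y/\kappa$ of dimension $\delta$, then
$H^{2\delta}_c(Y_{\ov\kappa},\cF)(\delta)$ and $H^0(Y_{\ov\kappa},\cF^\vee)$ are
dual Galois modules.
\item \emph{B\'ezout's inequality} \cite[Example 12.3.1]{Fulton}. The reduced
zero locus in $\A^N_\kappa$ of polynomials of degrees at most
$\Delta_1,\dots,\Delta_h$, where $\Delta_i\ge1$, has total degree at most
$\Delta_1\cdots\Delta_h$.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{strata}]
\emph{The universal family.}
Take $\ell\mid d$, and let $R=\Z[1/d,\zeta]$ with $\zeta$ a primitive $d$th root
of unity. The covering $y\mapsto y^d$ and a faithful character $\psi$ of
$\langle\zeta\rangle$ define a Kummer sheaf on $\mathbb{G}_{\mathrm{m},R}$.
After base change by a homomorphism $R\to\kappa$, which identifies
$\langle\zeta\rangle$ with the $d$th roots of unity in $\kappa$, this sheaf is
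pure of weight $0$ with trace function $y\mapsto\psi(y^{(q-1)/d})$. Given
$\chi$ of order $d$, we can choose $R\to\kappa$ so that this function is
$\chi_k$.

Let $B$ be the affine space over $R$ of polynomials of degree at most $\Delta$
in $n+N$ variables. Let $U\subset\A^{n+N}_B$ be the open set where the universal
polynomial is invertible, let $\cL$ be the pullback of the Kummer sheaf by this
polynomial, and let $\pi\colon U\to\A^N_B$ be the projection. Put
$\cH^i=R^i\pi_!\cL$. Each pair $(\chi,\Phi)$ over $\kappa$ comes from a point
$z\in B(\kappa)$. By (A) and (B), on the fiber $\A^N_\kappa$ over $z$ the
$\cH^i$ are mixed and $S_k=\sum_i(-1)^it_{\cH^i}$.

\emph{A covering of bounded degree.}
Let $Z\subset\A^N_B$ be an integral closed subscheme, and let $B_Z$ be the
reduced closure of its image in $B$. If the function field of $Z$ has
characteristic $p>0$, put $p$ in $\cS$ and discard $Z$. Otherwise, by generic
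smoothness and (A), there is a dense open $Z^\circ\subset Z$ which is smooth
over $B_Z$ and on which all the $\cH^i$ are lisse; we then treat the irreducible
components of $Z\setminus Z^\circ$ in the same way. Start with $Z=\A^N_B$. By
noetherian induction we obtain a finite set $\cS$ and finitely many $Z^\circ$
that cover all points of characteristic outside $\cS$. These choices depend only
on $n,N,\Delta,d$. Let $C$ be the largest of the numbers
$\sum_i\rank(\cH^i|_{Z^\circ})$.

Now fix $z\in B(\kappa)$ with $\Char\kappa\notin\cS$. The connected components
$Y$ of the fibers $Z^\circ_z$ are smooth varieties that cover $\A^N_\kappa$.
Each $Z^\circ_z$ is open in $Z_z$, which is cut out by the specializations of a
fixed finite list of polynomials. By (D), the sum of the degrees of all the $Y$
is therefore at most a constant $C'$ independent of $\kappa$ and $z$.

\emph{The strata.}
In the Grothendieck group of lisse sheaves on such a $Y$, write
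\[
\sum_i(-1)^i[\cH^i|_Y]=\sum_\alpha c_\alpha[\cF_\alpha],
\]
with the $\cF_\alpha$ irreducible and pairwise non-isomorphic and the $c_\alpha$
nonzero integers. By (B), each $\cF_\alpha$ is pure of integer weight. Let
$w(Y)$ be the largest of these weights, or $-\infty$ if the sum is empty. Since
$\sum_\alpha\abs{c_\alpha}\rank\cF_\alpha\le C$, we have
$\abs{S_k}\le Cq^{w(Y)/2}$ on $Y(k)$.

For $1\le j\le n$, let $X_j$ be the union of the closures of those $Y$ with
$w(Y)\ge n+j$. The $X_j$ are nested and have total degree at most $C'$. A point
outside $X_j$ lies on some $Y$ with $w(Y)\le n+j-1$, which proves (a). Under the
hypothesis of (b),
\[
\sum_{\bfx\in Y(k)}\abs{S_k(\bfx)}^{2s}\le q^{N+2ns}M_k(s)\ll q^{N+2ns-\gamma}.
\]
If $w(Y)\ge n+j$, Lemma \ref{lower} now gives
$\dim Y+(n+j)s\le N+2ns-\gamma$, which proves (b).
\end{proof}

\begin{remark}\label{no primes}
Although Theorem \ref{main} does not require it, the subschemes $Z$ of
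characteristic $p$ need not be discarded. By adjoining $p$-power roots of
finitely many functions on $B_Z$, we get a finite universal homeomorphism
$B'\to B_Z$, with $B'$ integral, such that
$Z'=(Z\times_{B_Z}B')_{\mathrm{red}}$ has geometrically reduced generic fiber
over $B'$. Then $Z'$ is homeomorphic to $Z$ and generically smooth over $B'$.
Choose $Z^\circ$ inside the image of the smooth locus. As $\kappa$ is perfect,
every $z\in B_Z(\kappa)$ lifts to $B'$, so $(Z^\circ_z)_{\mathrm{red}}$ is
smooth. This is all that the proof needs, so we may take $\cS=\varnothing$.
\end{remark}

\subsection{The induction for the moments}\label{sec moments}

\begin{lemma}\label{moments}
Let $(\chi,F)$ be admissible, and write $\mu=\mu_f$ for $f=\chi_k\circ F$.
\begin{enumerate}[label={(\alph*)}]
\item If $n\ge2$, $s\ge1$ and $r\ge2s-2$, then
$\mu(s,r)\ll q^{-ns}+q^{1-s-r/2}$.
\item For all $n,r\ge1$ we have $\mu(nr,r)\ll q^{-nr/2}$.
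\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\mu(s,2s-2)\ll q^{-(2s-2)}$. Indeed, this is trivial for $s=1$,
and it passes from $s$ to $s+1$ by \eqref{key}, because $q^{-ns}\le q^{-2s}$.
Proposition \ref{step} with $t=2s-2$ and $h=r-t$ then gives
\[
\mu(s,r)\ll q^{-ns}+q^{-(r-2s+2)/2}q^{-(2s-2)}=q^{-ns}+q^{1-s-r/2}.
\]

(b) By the Cauchy--Schwarz inequality, Proposition \ref{swap}(b), and
Proposition \ref{step} with $t=0$,
\[
\mu(nr,r)^2\le\mu(nr,2r)=\mu(r,2nr)\ll q^{-nr}.\qedhere
\]
\end{proof}

\subsection{The codimension bounds}

\begin{proof}[Proof of Theorem \ref{main}]
Since $d$ has finitely many divisors, it suffices to treat the case where $d$ is
the least common multiple of the orders of the $\chi_i$. Then $d\ge2$, and
$\chi_i=\chi^{e_i}$ for a character $\chi$ of order $d$ and integers $0<e_i<d$.
With $F_i=G_i/H_i$, put
\[
\Phi(m,\bfx)=\prod_{i=1}^rG_i(m+x\up i)^{e_i}H_i(m+x\up i)^{d-e_i},
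\qquad f_i=(\chi_i)_k\circ F_i.
\]
All the exponents are positive, so $\chi_k(\Phi(m,\bfx))=\prod_if_i(m+x\up i)$
at every point, including the zeros of $\Phi$. In particular $S_\kappa=S$.
Proposition \ref{strata} with $N=nr$ and $\Delta=rdD$ provides $C,C',\cS$ and
the $X_j$, and only the codimensions remain to be bounded. By Proposition
\ref{swap}(a),
\[
M_k(s)\le\max_i\mu_{f_i}(s,r),
\]
so the estimates of Lemma \ref{moments} can be used in Proposition
\ref{strata}(b).

Lemma \ref{moments}(b) gives $\codim X_n\ge nr/2$, and hence
$\codim X_n\ge\theta_n$.

Let $1\le j\le n-1$, and put $u=\ceil{r/2}-1=(n-1)a+b$. For $1\le s\le u+1$,
Lemma \ref{moments}(a) allows us to take $\gamma=\min\{ns,\,s-1+r/2\}$.
Rounding up to an integer, we get
\[
\codim X_j\ge\min\{ns,\,s+u\}-(n-j)s=js+\min\{0,\,u-(n-1)s\}.
\]
This holds trivially for $s=0$ as well. Since $a\le u$, we may take $s=a$ and
$s=a+1$. The resulting bounds are $ja$ and $ja+b+j-(n-1)$, and the larger of
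the two is $\theta_j$.
\end{proof}

\section{Lemmas and their proofs}\label{sec lemmas}

\subsection{Interchanging two averages}\label{sec swap}

\begin{proof}[Proof of Proposition \ref{swap}]
Expanding $\abs{z}^{2s}=\prod_{\nu=1}^{2s}z^{[\nu]}$, we find
\[
\E_{\bfx}\abs[\Big]{\E_m\prod_{i=1}^rf_i(m+x\up i)}^{2s}
=\E_{\bfx}\E_{\bfm}\prod_{i=1}^r\prod_{\nu=1}^{2s}f_i(m\up\nu+x\up i)^{[\nu]}
=\E_{\bfm}\prod_{i=1}^r\tau_{f_i}(\bfm).
\]
H\"older's inequality gives (a). For (b), take $r=2t$ and $f_i=f^{[i]}$. The
left side is then $\mu_f(t,2s)$, and the right side is $\mu_f(s,2t)$.
\end{proof}

\subsection{A lower bound for moments of trace functions}

\begin{lemma}\label{lower}
Let $Y$ be a smooth variety of dimension $\delta$ over $\kappa$. Let
$(\cF_\alpha)$ be a nonempty finite family of pairwise non-isomorphic
irreducible lisse sheaves on $Y$, each pure of integer weight, and let $w$ be
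the largest weight. If $g=\sum_\alpha c_\alpha t_{\cF_\alpha}$ with nonzero
integers $c_\alpha$, then for every integer $s\ge1$,
\[
\limsup_{q\to\infty}\;q^{-\delta-ws}\sum_{y\in Y(k)}\abs{g(y)}^{2s}>0.
\]
\end{lemma}

\begin{proof}
Since $\#Y(k)\ll q^\delta$, H\"older's inequality reduces us to $s=1$. Deleting
the sheaves of weight less than $w$ changes $\sum_y\abs{g(y)}^2$ by
$O(q^{\delta+w-1/2})$, so we may assume that all the weights equal $w$. Then
$\ov{t_{\cF_\beta}}=q^wt_{\cF_\beta^\vee}$, and $\cF_\alpha\otimes\cF_\beta^\vee$
is pure of weight $0$. Put
$H_{\alpha\beta}=H^{2\delta}_c(Y_{\ov\kappa},\cF_\alpha\otimes\cF_\beta^\vee)(\delta)$
and $e=[k:\kappa]$. By (A) and (B),
\begin{equation}\label{trace}
q^{-\delta-w}\sum_{y\in Y(k)}\abs{g(y)}^2
=\sum_{\alpha,\beta}c_\alpha c_\beta\Tr(\Frob_\kappa^e\mid H_{\alpha\beta})
+O(q^{-1/2}),
\end{equation}
and the eigenvalues $\lambda$ of $\Frob_\kappa$ on $H_{\alpha\beta}$ satisfy
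$\abs\lambda\le1$. The average of $\lambda^e$ over $1\le e\le E$ tends to $0$
as $E\to\infty$, unless $\lambda=1$. So the same average of \eqref{trace} tends
to $\sum_{\alpha,\beta}c_\alpha c_\beta n_{\alpha\beta}$, where
$n_{\alpha\beta}$ is the algebraic multiplicity of the eigenvalue $1$ on
$H_{\alpha\beta}$.

By (C), the dual of $H_{\alpha\beta}$ is
$\Hom_{Y_{\ov\kappa}}(\cF_\alpha,\cF_\beta)$, whose Frobenius-fixed subspace is
$\Hom_Y(\cF_\alpha,\cF_\beta)$. By Schur's lemma, $n_{\alpha\beta}>0$ if and
only if $\alpha=\beta$. The limit is thus
$\sum_\alpha c_\alpha^2n_{\alpha\alpha}\ge1$, and so \eqref{trace} has limit
superior at least $1$.
\end{proof}

\subsection{Weil's bound along lines}

We use Weil's bound in the following form \cite[Theorem 5.41]{LN}. If $\chi$ is
a character of $k^\times$ of order $d\ge2$, and a nonzero polynomial $Q$ in one
variable over $k$ has a root in $\ov k$ of multiplicity not divisible by $d$,
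then $\abs{\sum_{x\in k}\chi(Q(x))}\le(\deg Q)q^{1/2}$.

\begin{lemma}\label{weil}
Let $\chi$ be a character of $k^\times$ of order $d\ge2$, and let
$Q\in k[x_1,\dots,x_n]$ be nonzero of degree at most $\Delta$. Suppose that $Q$
has an irreducible factor $P$ over $\ov k$ whose multiplicity $e$ is not
divisible by $d$. Then
\[
\sum_{x\in k^n}\chi(Q(x))\ll q^{n-1/2},
\]
with an implied constant depending only on $\Delta$.
\end{lemma}

\begin{proof}
Write $Q=P^eA$. The polynomial $P$ is not a $p$th power, where $p=\Char k$, so
one of its partial derivatives, say $P'=\partial P/\partial x_1$, is nonzero.
Then $P\nmid AP'$, so the resultant $\Res_{x_1}(P,AP')$ is nonzero. Let
$g\in\ov k[x_2,\dots,x_n]$ be the product of this resultant and the leading
coefficient of $P$ in $x_1$. Its degree is bounded in terms of $\Delta$. Hence
$g$ vanishes at $O(q^{n-2})$ points $y\in k^{n-1}$, and the corresponding lines
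$k\times\{y\}$ contribute $O(q^{n-1})$ to the sum.

If $g(y)\ne0$, then $P(\cdot,y)$ has a root in $\ov k$. Neither $A(\cdot,y)$ nor
$P'(\cdot,y)$ vanishes there, since the resultant lies in the ideal $(P,AP')$.
This root therefore has multiplicity exactly $e$ in $Q(\cdot,y)$, and the line
$k\times\{y\}$ contributes at most $\Delta q^{1/2}$ in absolute value.
\end{proof}

\subsection{The number of paired tuples}\label{sec count}

Let $(\chi,F)$ be admissible, with $\ord\chi=d$. Factor $F$ over $\ov\kappa$ as
$c\prod_{l=1}^LP_l^{b_l}$, with the $P_l$ irreducible and pairwise
non-proportional and the $b_l$ nonzero. Since $\kappa$ is perfect, a square-free
polynomial over $\kappa$ stays square-free over $\ov\kappa$. Hence
$\abs{b_l}<d$, and so $d\nmid b_l$.

Call $\bfm\in(k^n)^{2s}$ \emph{paired} if for every $(\nu,l)$ there is
$(\nu',l')$ with $\nu'\ne\nu$ such that $P_l(x+m\up\nu)$ is proportional to
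$P_{l'}(x+m\up{\nu'})$.

\begin{lemma}\label{count}
There are $O(q^{ns})$ paired tuples in $(k^n)^{2s}$.
\end{lemma}

\begin{proof}
There are $O(1)$ maps $(\nu,l)\mapsto(\nu',l')$ with $\nu'\ne\nu$, so it is
enough to count the tuples paired by one fixed map. Write $\nu'=\sigma_l(\nu)$,
and let $V_l$ be the group of $v\in k^n$ with $P_l(x+v)\equiv P_l(x)$.

Let $\bfm$ and $\widetilde\bfm$ be two such tuples. The polynomials
$P_l(x+m\up\nu-m\up{\nu'})$ and $P_l(x+\widetilde m\up\nu-\widetilde m\up{\nu'})$
are both proportional to $P_{l'}(x)$, and they have the same leading form, so
they are equal. Thus $\bfm-\widetilde\bfm$ lies in the group
\[
\Gamma=\{(h_1,\dots,h_{2s})\in(k^n)^{2s}:
h_\nu-h_{\sigma_l(\nu)}\in V_l\text{ for all }\nu,l\},
\]
and it suffices to bound $\#\Gamma$.

Put $W_0=k^n$, $W_l=W_{l-1}\cap V_l$ and $\Gamma_l=\Gamma\cap W_l^{2s}$. The
graph on $\{1,\dots,2s\}$ with edges $\{\nu,\sigma_l(\nu)\}$ has at most $s$
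components, because each component has at least two vertices. For
$h\in\Gamma_{l-1}$ we have $h_\nu-h_{\sigma_l(\nu)}\in W_{l-1}\cap V_l=W_l$, so
the class of $h_\nu$ in $W_{l-1}/W_l$ is constant on each component. Therefore
$[\Gamma_{l-1}:\Gamma_l]\le[W_{l-1}:W_l]^s$. Multiplying over $l$ and using
$W_L\subset T_F$, we obtain
\[
\#\Gamma\le[k^n:W_L]^s(\#W_L)^{2s}\le(\#T_F)^sq^{ns}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{step}]
With $F=G/H$, we have $q^n\tau_f(\bfm)=\sum_{x\in k^n}\chi_k(Q_{\bfm}(x))$,
where
\[
Q_{\bfm}(x)=\prod_{\nu\text{ even}}(GH^{d-1})(x+m\up\nu)
\prod_{\nu\text{ odd}}(G^{d-1}H)(x+m\up\nu).
\]
This polynomial has degree at most $2sd\deg F$, and it equals
$\prod_\nu F(x+m\up\nu)^{(-1)^\nu}$ times a $d$th power. If $\bfm$ is not
paired, some $P_l(x+m\up\nu)$ occurs in no $F(x+m\up{\nu'})$ with $\nu'\ne\nu$.
Its multiplicity in $Q_{\bfm}$ is then congruent to $\pm b_l$ modulo $d$, so
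$\tau_f(\bfm)\ll q^{-1/2}$ by Lemma \ref{weil}. Thus
$\abs{\tau_f(\bfm)}^{t+h}\ll q^{-h/2}\abs{\tau_f(\bfm)}^t$ for these tuples,
and they contribute $O(q^{-h/2}\mu_f(s,t))$ to $\mu_f(s,t+h)$. Since
$\abs{\tau_f}\le1$, the paired tuples contribute $O(q^{-ns})$ by Lemma
\ref{count}.
\end{proof}

\end{document}
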